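\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Cost}{\text{\normalfont\scshape Cost}}
\newcommand{\Best}{\text{\normalfont\scshape BestStep}}
\newcommand{\Next}{\text{\normalfont\scshape NextStep}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\title{How Hard Is Steering a Random Walk to Cover a Graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
As hard as any problem in PSPACE. A controller chooses each step of a random
walk with probability $\varepsilon$ and wants to reach the unvisited vertices
as soon as possible. For every fixed rational $0<\varepsilon<1$, it is
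PSPACE-complete to compare the optimal expected time with a threshold, and to
decide which of two moves is better. This holds on simple undirected graphs of
maximum degree three. It proves a conjecture of Haslegrave, Sauerwald, and
Sylvester, who established PSPACE-completeness for directed graphs and
NP-hardness for undirected ones. The same results hold when the controller
chooses between two random neighbors, and they survive a constant additive
error. The reduction stretches every edge into a long tube, so that only
shortest covering routes matter. Wherever two such routes separate, the
optimal walk behaves like a biased coin. After a computable baseline is
subtracted, the optimal time reveals the value of an interactive proof played
with these coins.
\end{abstract}

\section{Introduction}
A random walk explores a graph faster when a controller can influence its
steps. There are two standard models. In the \emph{$\varepsilon$-time-biased
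walk}, the controller chooses the next neighbor with probability
$\varepsilon$, and otherwise the walk takes a uniformly random
step~\cite{Azar,HSS}. In the \emph{choice walk}, two independent uniform
neighbors are drawn and the controller picks one of them~\cite{GHSS}. The
controller may use the whole history. In both models, an optimal strategy for
hitting a given vertex can be found in polynomial time~\cite{Azar,GHSS}.

The complexity of visiting \emph{all} vertices optimally was left open for
undirected graphs. Georgakopoulos, Haslegrave, Sauerwald, and Sylvester proved
NP-hardness for the choice walk~\cite{GHSS}. Haslegrave, Sauerwald, and
Sylvester proved PSPACE-completeness for the time-biased walk on directed
graphs~\cite{HSS}. For undirected graphs they obtained only NP-hardness, and
they conjectured PSPACE-hardness. The obstacle is that every step can be
retraced, so it is difficult to force irreversible decisions.
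\textbf{We prove their conjecture} for every fixed rational bias, and we prove
its analogue for the choice walk.

Let $G$ be a connected simple undirected graph and let $R\subseteq V(G)$. Put
\[
 T_R(x)=\min_{\text{strategies}}\ \mathbb E_x[\text{number of steps until
 every vertex of $R$ has been visited}].
\]
The current vertex counts as visited, so $T_R(x)=T_{R\setminus\{x\}}(x)$ and
$T_\varnothing=0$. An instance consists of $G$, a nonempty unvisited set $R$
with $G-R$ connected, and a current vertex $u\notin R$. Such a position arises
with positive probability under every strategy, from every start outside $R$.
The three problems of~\cite{HSS} are as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
Problem & Task\\
\midrule
$\Cost$ & Given a binary-encoded rational $\tau$, decide whether $T_R(u)<\tau$.\\
$\Best$ & Given neighbors $y,y'$ of $u$, decide whether $T_R(y)<T_R(y')$.\\
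$\Next$ & Find an optimal move, that is, a neighbor of $u$ minimizing $T_R$.\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}\label{thm:biased}
Fix a rational $\varepsilon\in(0,1)$. For the $\varepsilon$-time-biased walk,
$\Cost$ and $\Best$ are $\PSPACE$-hard under polynomial-time many-one
reductions, and $\Next$ is $\PSPACE$-hard under polynomial-time Turing
reductions.

\smallskip
{\normalfont\leftskip=1.5em\noindent
The graphs produced are simple and undirected, their maximum degree is three,
and all their unvisited vertices are leaves.\par}
\end{theorem}

\begin{theorem}\label{thm:choice}
The conclusions of Theorem~\ref{thm:biased} hold for the choice walk, on the
same class of graphs.
\end{theorem}

We reduce from quantified Boolean formulas, whose truth problem is
PSPACE-complete~\cite{StockmeyerMeyer}. One construction serves both walks and
all three problems. The following upper bound turns hardness into
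completeness.

\begin{theorem}\label{thm:upper}
For both walks, $\Cost$, $\Best$, and $\Next$ can be solved in polynomial
space on all connected undirected graphs.
\end{theorem}

For the time-biased walk this is due to~\cite{HSS}.
Appendix~\ref{sec:upper} gives a short proof for both models.

The hardness does not depend on high numerical precision.

\begin{corollary}[Hardness of approximation]\label{cor:approx}
For each of these walks there is a constant $\gamma>0$ for which the following
tasks are $\PSPACE$-hard on graphs of maximum degree three: estimating
$T_R(u)$ with additive error less than $\gamma$, and finding a neighbor of $u$
whose value exceeds the minimum by less than $\gamma$. In particular, $T_R(u)$
has no fully polynomial randomized approximation scheme unless
$\mathrm{BPP}=\PSPACE$.
\end{corollary}

\paragraph{Proof structure.}
A formula $\Psi$ becomes a circuit $C$ on $m$ bits, and $C$ becomes a graph
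$\Gamma$ with one Hamiltonian path from its start vertex for each input.
Replacing the vertices of $\Gamma$ by small trees gives a \emph{skeleton} $S$
with degrees one and three. Subdividing $S$ gives $G$.
Figure~\ref{fig:construction} shows the two gadgets.

\begin{figure}[t]
\centering
\begin{minipage}[b]{.45\linewidth}
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,fill,inner sep=1.6pt}]
\node[v] (a) at (0,0) {};
\node[v] (c) at (1.2,0) {};
\node[v] (b) at (2.4,0) {};
\draw[->] (-1,.7) -- (a);
\draw[->] (a) to[bend left=30] (c);
\draw[->] (c) to[bend left=30] (b);
\draw[->] (b) -- (3.4,.7);
\draw[->,dashed] (3.4,-.7) -- (b);
\draw[->,dashed] (b) to[bend left=30] (c);
\draw[->,dashed] (c) to[bend left=30] (a);
\draw[->,dashed] (a) -- (-1,-.7);
\end{tikzpicture}
\par\smallskip{\small (a) A cell shared by two lanes}
\end{minipage}
\hfill
\begin{minipage}[b]{.5\linewidth}
\centering
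\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt},
 t/.style={circle,draw,fill=white,inner sep=1.8pt}]
\draw[very thick] (0,0)--(.9,0)--(1.8,.5)--(3.6,.5)--(4.5,0)--(5.4,0);
\draw (.9,0)--(1.8,-.5) (4.5,0)--(3.6,-.5);
\draw (1.8,.5)--(2.3,.9) (3.6,.5)--(3.1,.9);
\draw (2.3,-.2)--(1.8,-.5)--(2.3,-.8) (3.1,-.2)--(3.6,-.5)--(3.1,-.8);
\node[v] at (.9,0) {}; \node[v] at (4.5,0) {};
\node[v] at (1.8,.5) {}; \node[v] at (1.8,-.5) {};
\node[v] at (3.6,.5) {}; \node[v] at (3.6,-.5) {};
\node[t,label=below:$z_v$] at (0,0) {};
\node[t,label=below:$z_{v'}$] at (5.4,0) {};
\end{tikzpicture}
\par\smallskip{\small (b) The trees of two adjacent vertices of $\Gamma$}
\end{minipage}
\[
 \Psi\xrightarrow{\text{interactive proof}}C
 \xrightarrow{\text{lanes and cells}}\Gamma
 \xrightarrow{\text{trees}}S\xrightarrow{\text{tubes}}G
\]
\caption{The construction. In (a), a Hamiltonian path uses either all the
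solid arcs or all the dashed arcs. In (b), the heavy path is the only path of
length five between the two open leaves.}
\label{fig:construction}
\end{figure}

\paragraph{Isolating the shortest routes.}
The starting point is Aghazadeh's proof that the cover time of the simple
random walk is \#P-hard~\cite{Aghazadeh}. There, edges become long tubes, and
only the shortest covering routes contribute, up to an exponentially small
error. These routes all make the same local passages. Their common
contribution can therefore be computed and removed, which exposes the hard
quantity. We use the same plan. In~\cite{Aghazadeh} a universal vertex
suppresses the longer routes and the common contribution is a factor. Here the
controller's own drift suppresses them, and the common contribution is an
additive baseline.

\paragraph{Turning forks into coins.}
Suppose two shortest routes separate at a vertex, and one is slightly cheaper.
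If noise pushes the walk into the other tube, going back costs more than the
small difference it would recover. \textbf{The decision is irreversible
because the controller prefers not to reverse it.} We show that the value at
such a fork is, up to a known constant, a weighted average of the two
continuations. The better one has a fixed weight $\theta\in(1/2,1)$.

\paragraph{Playing an interactive proof with coins.}
At a fork, the controller has only partial control and the noise is only
partly random. Majority votes over many forks let the controller send reliable
messages. Strings of forks give challenges that the controller cannot predict.
Together these suffice to run the interactive proof for PSPACE. A rejected
transcript makes the route one edge longer.

\section{Encoding a game and constructing the graph}\label{sec:construction}
Both walks can be described by rankings. At a vertex of degree $k$, the
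controller orders the neighbors, and the walk moves to the $i$th one with
probability
\[
 \pi_{k,i}=\varepsilon\,\mathbf 1_{\{i=1\}}+\frac{1-\varepsilon}k
 \quad\text{(time-biased)},\qquad
 \pi_{k,i}=\frac{2(k-i)+1}{k^2}\quad\text{(choice)}.
\]
The controller can imitate the simple random walk, so all values are finite.
For $R\ne\varnothing$ and $x\notin R$, they satisfy the Bellman
equation~\cite{BertsekasTsitsiklis}
\begin{equation}\label{eq:bellman}
 T_R(x)=1+\sum_{i=1}^k\pi_{k,i}\,T_R(y_i),\qquad
 T_R(y_1)\le\dots\le T_R(y_k),
\end{equation}
where $y_1,\dots,y_k$ are the neighbors of $x$.

Write $(p,q)=(\pi_{2,1},\pi_{2,2})$ and $p_i=\pi_{3,i}$. The reduction uses
only that these are fixed rational probabilities with $p>q>0$ and
$p_1>p_2\ge p_3>0$. Define
\[
 \beta=\frac1{p-q},\qquad \rho=\frac qp,\qquad
 \kappa=\frac1{1-\rho}=p\beta,\qquad \theta=\frac{p_1}{p_1+p_2}.
\]
Then $\beta>1$, $2\kappa=\beta+1$, and $1/2<\theta<1$. The time-biased walk
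has $\beta=1/\varepsilon$ and $\theta=(1+2\varepsilon)/(2+\varepsilon)$. The
choice walk has $\beta=2$ and $\theta=5/8$.

\paragraph{The game.}
Let $C$ be a Boolean circuit with $m$ inputs. A player generates the input one
bit at a time. Having seen the earlier bits, she names a value. The next bit
takes that value with probability $\theta$ and the opposite value otherwise.
Let $g(w)$ be the least probability of rejection that she can achieve after
the prefix $w$. Thus $g(w)=1-C(w)$ when $|w|=m$, and otherwise
\begin{equation}\label{eq:game}
 g(w)=\theta\min\{g(w0),g(w1)\}+(1-\theta)\max\{g(w0),g(w1)\}.
\end{equation}
The \emph{value} of the game is $g(\varnothing)$.

\begin{lemma}[Hardness of the game]\label{lem:game}
Fix $\delta>0$. From a quantified Boolean formula $\Psi$ one can construct, in
polynomial time, a circuit whose game has value at most $\delta$ if $\Psi$ is
true, and at least $1-\delta$ if $\Psi$ is false.
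\end{lemma}
\begin{proof}
We use Shamir's protocol in Shen's form~\cite{Shamir,Shen}, over the field
with $2^b$ elements. It has $r$ rounds. In each round the prover sends a
univariate polynomial of degree at most $D$ and then receives a field element
as a challenge. A deterministic polynomial-time test accepts or rejects the
complete transcript. The numbers $r$ and $D$ are polynomial in $|\Psi|$ and do
not depend on $b$. The protocol has two properties.
\begin{enumerate}
\item If $\Psi$ is true, some prover is accepted for every sequence of
challenges.
\item If $\Psi$ is false, each partial transcript ending with a prover's
message determines a set of at most $D$ \emph{bad} challenges, and every
accepted transcript contains a bad challenge.
\end{enumerate}
The second property is the usual soundness argument. A false claim passes the
round's check only if the polynomial sent differs from the correct one. The
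next claim is then false unless the challenge is a root of their difference.

Choose an odd $b=O(\log|\Psi|)$ such that
\[
 rD\theta^b\le\delta,\qquad
 r(D+1)b\,e^{-2(\theta-1/2)^2b}\le\delta.
\]
The field can be constructed by exhaustive search. The circuit reads its input
as a transcript, in chronological order, and applies the test. Each bit of a
prover's message is the majority of a block of $b$ input bits. Each challenge
is a block of $b$ input bits, read directly.

If $\Psi$ is true, the player names the honest prover's bit throughout each
message block. There are $r(D+1)b$ such blocks. By Hoeffding's inequality,
some majority is wrong with probability at most $\delta$. If none is wrong,
the circuit accepts.

If $\Psi$ is false, consider any strategy. Conditional on the past, each
possible challenge has probability at most $\theta^b$. A bad challenge
therefore occurs with probability at most $rD\theta^b\le\delta$.
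\end{proof}

\paragraph{From gates to constraints.}
We may assume that $C$ consists of AND gates with possibly negated inputs, and
that its output is the value of a gate. Introduce a variable for every input
and every gate. For a gate $f=\lambda\wedge\lambda'$ with input literals
$\lambda,\lambda'$, add three new variables $\alpha,\alpha',\alpha''$. Require
exactly one true literal in each of the triples
\[
 (f,\alpha,\neg\lambda),\qquad (f,\alpha',\neg\lambda'),\qquad
 (\alpha,\alpha',\alpha'').
\]
These constraints say that $f+\alpha=\lambda$, $f+\alpha'=\lambda'$, and
$\alpha+\alpha'+\alpha''=1$. If $\lambda=\lambda'=1$, they force
$\alpha=\alpha'=0$ and $f=\alpha''=1$. Otherwise they force $f=0$,
$\alpha=\lambda$, $\alpha'=\lambda'$, and $\alpha''=1-\lambda-\lambda'$. Hence
every input $w\in\{0,1\}^m$ extends to exactly one solution, and that solution
evaluates the circuit.

\paragraph{From constraints to Hamiltonian paths.}
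We first build a digraph $H$. It has \emph{junctions} $J_0,\dots,J_M$, with
one \emph{layer} between each two consecutive junctions. The first $m$ layers
belong to the input variables, in order. Next come layers for the other
variables, and then layers for the constraints. A variable layer has two
\emph{lanes}, marked true and false. A constraint layer has three lanes, one
for each of its literals.

Certain pairs of lanes share a \emph{cell}:
\begin{itemize}
\item the two lanes of each variable;
\item the lane of a literal in a constraint, and the variable lane that makes
this literal false.
\end{itemize}
A cell has a middle vertex and two ends, with arcs in both directions between
the middle and each end. Its two lanes cross it in opposite directions. A lane
of layer $i$ is a directed path from $J_{i-1}$ through all of that lane's
cells, in a fixed order, to $J_i$. Every lane has at least one cell. Each end
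of a cell has one external incoming arc and one external outgoing arc. Thus
$H$ has no parallel arcs, and all in-degrees and out-degrees are at most three.

To obtain the undirected graph $\Gamma$, replace each vertex $v$ of $H$ by a
path $v^{\rm in},v^{\rm mid},v^{\rm out}$. Replace each arc $(v,v')$ by an edge
from $v^{\rm out}$ to $(v')^{\rm in}$. The graph $\Gamma$ is simple and has
maximum degree at most four. Its start vertex is $s=J_0^{\rm in}$.

\begin{lemma}[One Hamiltonian path for each input]\label{lem:hamilton}
The Hamiltonian paths of $\Gamma$ starting at $s$ correspond bijectively to
the inputs $w\in\{0,1\}^m$. The path for $w$ passes through the layers in
order, and in each variable layer it takes the lane given by the solution
extending $w$.
\end{lemma}
\begin{proof}
The vertex $J_M^{\rm out}$ has degree one, so a Hamiltonian path from $s$ ends
there. Each $v^{\rm mid}$ has degree two, so its triple is traversed
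consecutively. By induction from $s$, every triple is traversed from
$v^{\rm in}$ to $v^{\rm out}$. We may therefore consider directed Hamiltonian
paths of $H$ from $J_0$ to $J_M$.

On such a path, the middle of a cell lies between its two ends. The path
enters the cell at one end and leaves at the other, so it stays on the same
lane. It consequently follows one whole lane in each layer. Such a selection
of lanes is Hamiltonian exactly when every cell lies on exactly one selected
lane. This says that the lane of a literal is selected if and only if the
literal is true. Since each constraint layer has one selected lane, the
Hamiltonian selections are the solutions of the constraints.
\end{proof}

\paragraph{Building the skeleton.}
Replace each vertex $v$ of $\Gamma$ by a tree with four vertices: a root, a
leaf $z_v$ adjacent to the root, and two further children of the root. Each of
these two children has two free slots. For every edge $vv'$ of $\Gamma$, join
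a free slot of $v$ to a free slot of $v'$. Attach a new leaf to every unused
slot. The resulting graph $S$ is connected and simple, and its degrees are one
and three. Put $N=|V(S)|$ and $h=|V(\Gamma)|$.

The \emph{targets} are the leaves $z_v$ with $v\ne s$. A \emph{route} is a
shortest walk in $S$ that starts at $z_s$ and visits all targets. An initial
segment of a route is a \emph{fork} if routes continue it along more than one
edge.

One edge of $S$ is designated \emph{long}. It is the edge representing the
first arc of the false lane of the output variable.

\begin{lemma}[The routes]\label{lem:routes}
There is one route for each $w\in\{0,1\}^m$. It has $5(h-1)$ steps. The first,
sixth, eleventh, and so on leave leaves, and the others leave vertices of
degree three. It passes exactly $m$ forks. Its $i$th fork depends only on
$w_1,\dots,w_{i-1}$ and has two continuations, one for each value of $w_i$.
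The route uses the long edge once if $C(w)=0$ and never if $C(w)=1$. Any use
comes after the step leaving the last fork.
\end{lemma}
\begin{proof}
A path between two leaves $z_v,z_{v'}$ uses two edges in each of their trees
and at least one more. It has length five only if $vv'$ is an edge of
$\Gamma$, and in that case there is exactly one such path. Splitting a walk at
its first visits to targets shows that visiting them all takes at least
$5(h-1)$ steps. Equality holds exactly when the walk follows a Hamiltonian
path of $\Gamma$ from $s$. Now apply Lemma~\ref{lem:hamilton}.

If two inputs first differ in bit $i$, their routes agree until the leaf of
$J_{i-1}^{\rm out}$. They then follow two fixed paths of length five toward
the two lanes of layer $i$. These paths separate at a vertex of degree three.
This describes all forks. The output variable is not an input variable, so its
layer comes after all of them.
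\end{proof}

\paragraph{Stretching the edges.}
Put $L=KN$, where $K$ is a sufficiently large integer depending only on the
transition probabilities. Replace the long edge of $S$ by a path of $L+1$
edges, and every other edge by a path of $L$ edges. These paths are the
\emph{tubes}, and the resulting graph is $G$. It is simple and connected, has
maximum degree three, and has $O(N^2)$ vertices. The vertices inherited from
$S$ are its \emph{skeleton vertices}.

From now on, $R$ is a set of targets. Removing $R$ leaves $G$ connected,
because targets are leaves. Put
\[
 \eta=\rho^{L/4}.
\]
Implicit constants depend only on the transition probabilities, and not on
$S$, $R$, or $K$. By increasing $K$, we can make $N\eta$ smaller than any
prescribed positive constant, uniformly in $N$.

\section{Optimal times along a tube}\label{sec:tube}
We work directly with the Bellman equation, so no assumption about the optimal
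strategy is needed. Fix $R\ne\varnothing$. The \emph{drop} along an oriented
edge is the value of $T_R$ at its tail minus the value at its head. By
\eqref{eq:bellman}, a weighted average of the drops leaving a vertex outside
$R$ equals one. In particular, some drop leaving that vertex is at least one.

Orient a tube from $x$ to $y$. Let $\ell\in\{L,L+1\}$ be its length, and let
$d_1,\dots,d_\ell$ be its successive drops.

\begin{lemma}[The first drop determines the others]\label{lem:recursion}
We have $d_{k+1}=F(d_k)$, where $F$ is the continuous increasing function
\begin{equation}\label{eq:F}
 \boxed{F(d)=\begin{cases}
 \beta+\rho\,(d-\beta),&d\ge-1,\\
 -\beta+\rho^{-1}(d+\beta),&d\le-1.
 \end{cases}}
\end{equation}
\end{lemma}
\begin{proof}
At the vertex between edges $k$ and $k+1$, the Bellman equation reads
\[
 1+p\min\{d_k,-d_{k+1}\}+q\max\{d_k,-d_{k+1}\}=0.
\]
If $d_k+d_{k+1}\ge0$, then $d_{k+1}=(1+qd_k)/p$. In this case
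$d_k+d_{k+1}=(1+d_k)/p$, so $d_k\ge-1$. If $d_k+d_{k+1}<0$, then
$d_{k+1}=(1+pd_k)/q$. In this case $d_k+d_{k+1}=(1+d_k)/q$, so $d_k<-1$. The
identity $1+q\beta=p\beta$ puts these two expressions in the
form~\eqref{eq:F}. Both equal one at $d_k=-1$.
\end{proof}

Since $F(-1)=1$, the drops below $-1$ form an initial segment
$d_1,\dots,d_j$, possibly empty. We call $j$ the \emph{turning index} of the
oriented tube. Roughly, the controller steers back toward $x$ before this
index and on toward $y$ after it. Iterating~\eqref{eq:F} gives
\begin{equation}\label{eq:drops}
 d_k=\begin{cases}
 -\beta+\rho^{\,j-k}(d_j+\beta),&k\le j,\\
 \beta+\rho^{\,k-j-1}(d_{j+1}-\beta),&k>j.
 \end{cases}
\end{equation}

\begin{lemma}[Drops are bounded]\label{lem:bounded}
Every drop has absolute value at most $2(1+\beta)/p_3$.
\end{lemma}
Appendix~\ref{sec:bounded} proves this bound. With it, summing the geometric
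series in~\eqref{eq:drops} gives a constant $A$ such that every oriented tube
satisfies
\begin{equation}\label{eq:total}
 \bigl|T_R(x)-T_R(y)-\beta(L-2j)\bigr|\le A.
\end{equation}
We take $K\ge10A$.

We also need a sharper estimate. Define the \emph{exit value} of the oriented
tube by
\[
 W=T_R(y)+\beta\ell.
\]
If $d_1\ge-1$, then $j=0$, and the drops sum to
$\beta\ell+\kappa(1-\rho^\ell)(d_1-\beta)$. If $d_1<-1$, monotonicity of $F$
bounds their sum by the value of this expression at $-1$. Therefore
\begin{align}
 T_R(x)&=W+\kappa(d_1-\beta)+O(\eta)&&\text{if }d_1\ge-1,\label{eq:forward}\\
 T_R(x)&\le W+\kappa(-1-\beta)+O(\eta)&&\text{if }d_1<-1.\label{eq:backward}
\end{align}

\section{Optimal times at skeleton vertices}\label{sec:skeleton}
For a skeleton vertex $x$, let $\Phi_R(x)$ be the least length of a walk in
$S$ that starts at $x$ and visits all of $R$. A traversal of a spanning tree
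shows that $\Phi_R(x)\le2N$. We first show that $\Phi_R$ determines the
optimal time to leading order.

\begin{lemma}[Comparison with shortest walks]\label{lem:coarse}
For every skeleton vertex $x$ and every set $R$ of targets,
\[
 \bigl|T_R(x)-\beta L\,\Phi_R(x)\bigr|\le2AN.
\]
\end{lemma}
\begin{proof}
Follow a shortest walk in $S$, deleting each target from $R$ on arrival. A
deletion does not change the current value. By~\eqref{eq:total}, each step
lowers the value by at most $\beta L+A$. The final value is zero, so
$T_R(x)\le(\beta L+A)\Phi_R(x)$.

For the lower bound, choose the walk differently. While targets remain, leave
the current skeleton vertex by a tube whose first drop is at least one. Its
turning index is zero, so the value falls by at least $\beta L-A>0$. Values
are nonnegative, so this procedure stops, and it stops only when all targets
have been visited. Hence $T_R(x)\ge(\beta L-A)\Phi_R(x)$.
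\end{proof}

Now suppose $R\ne\varnothing$ and $x\notin R$. Call a tube from $x$ to $y$
\emph{tight} if $\Phi_R(y)=\Phi_R(x)-1$. Every other tube from $x$ has
$\Phi_R(y)\ge\Phi_R(x)$. For such a tube, Lemma~\ref{lem:coarse}
and~\eqref{eq:total} give
\[
 \beta(L-2j)\le4AN+A\le L/2.
\]
Its turning index is therefore at least $L/4$. By~\eqref{eq:drops} and
Lemma~\ref{lem:bounded},
\begin{equation}\label{eq:nontight}
 d_1<-1\quad\text{and}\quad d_1=-\beta+O(\eta)
 \qquad\text{on every tube that is not tight}.
\end{equation}
Thus the rest of the graph affects $x$ only negligibly through these tubes.
This leaves three local situations, with the following constants.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\toprule
Situation at $x$ & Local constant\\
\midrule
Leaf & $c_0=\kappa(1-\beta)$\\
Degree three, one tight tube &
 $c_1=\kappa\bigl((1+(p_2+p_3)\beta)/p_1-\beta\bigr)$\\
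Degree three, two tight tubes &
 $c_2=\kappa\bigl((1+p_3\beta)/(p_1+p_2)-\beta\bigr)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}[Local values]\label{lem:local}
Let $R\ne\varnothing$, and let $x\notin R$ be a skeleton vertex.
\begin{enumerate}
\item If $x$ is a leaf whose tube has exit value $W$, then
$T_R(x)=W+c_0+O(\eta)$.
\item If $x$ has degree three and exactly one tight tube, with exit value $W$,
then $T_R(x)=W+c_1+O(\eta)$.
\item If $x$ has exactly two tight tubes, with exit values satisfying
$|W-W'|\le\beta+1/2$, then
\begin{equation}\label{eq:fork}
 \boxed{T_R(x)=\theta\min\{W,W'\}+(1-\theta)\max\{W,W'\}+c_2+O(\eta).}
\end{equation}
The neighbors $y,y'$ of $x$ on these two tubes have smaller values than the
third neighbor, and
\begin{equation}\label{eq:neighbors}
 T_R(y')-T_R(y)=(W'-W)/\kappa+O(\eta).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
At a leaf the first drop is exactly one, so~\eqref{eq:forward} proves the
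first statement.

At a vertex of degree three, the largest drop $d$ is at least one. By
\eqref{eq:nontight}, it lies on a tight tube. If neither of the other tubes is
tight, the Bellman equation gives
\[
 p_1d-(p_2+p_3)\beta=1+O(\eta).
\]
Substituting for $d$ in~\eqref{eq:forward} proves the second statement.

For the third, label the tight tubes so that $d$ belongs to the one with exit
value $W$. Let $d'\le d$ be the first drop on the other. If $d'<-1$,
then~\eqref{eq:forward} and~\eqref{eq:backward} give
\[
 W'-W\ge\kappa(d+1)-O(\eta)\ge2\kappa-O(\eta)=\beta+1-O(\eta).
\]
For large $K$ this contradicts the hypothesis. Hence $d'\ge-1$, and
by~\eqref{eq:nontight} the third neighbor is ranked strictly last. The Bellman
equation becomes
\[
 \theta d+(1-\theta)d'=\frac{1+p_3\beta}{p_1+p_2}+O(\eta).
\]
Equation~\eqref{eq:forward} now applies to both tight tubes:
\[
 T_R(x)=W+\kappa(d-\beta)+O(\eta),\qquad
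 T_R(x)=W'+\kappa(d'-\beta)+O(\eta).
\]
Subtracting gives~\eqref{eq:neighbors}, and shows that $W\le W'+O(\eta)$.
Averaging with weights $\theta$ and $1-\theta$ gives~\eqref{eq:fork}.
\end{proof}

\section{Recovering the value of the game}\label{sec:recovery}
Let $P$ be an initial segment of a route. Write $x(P)$ for its endpoint,
$R(P)$ for the targets it has not visited, and $w(P)$ for the bits fixed by
the forks it has already left. A tube from $x(P)$ is tight for $R(P)$ exactly
when some route continues $P$ along the corresponding edge.

Extend $P$ to any route. Charge each remaining step $\beta L+c_0$ if it leaves
a leaf, $\beta L+c_2$ if it leaves a fork, and $\beta L+c_1$ otherwise. Call
the total charge the \emph{baseline} $B(P)$. By Lemma~\ref{lem:routes}, the
number of steps of each kind depends only on the lengths of $P$ and $w(P)$.
The baseline is therefore independent of the extension. It is a rational
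number computable in polynomial time.

\begin{proposition}[The residual after the baseline]\label{prop:residual}
If $P$ has not used the long edge, then
\begin{equation}\label{eq:residual}
 \boxed{T_{R(P)}(x(P))-B(P)=\beta\,g(w(P))+O(N\eta).}
\end{equation}
If it has used the long edge, the left side is $O(N\eta)$.
\end{proposition}
\begin{proof}
We use backward induction on $P$. Our claim is that the error is at most
$A'\eta$ times the number of remaining steps, where $A'$ bounds the implicit
constants in Lemma~\ref{lem:local}. There are at most $2N$ remaining steps.

For a complete route, the optimal time and the baseline are zero. If the route
avoided the long edge, then $C(w(P))=1$ and $g(w(P))=0$. The claim therefore
holds with no error.

Suppose $P$ is incomplete and is not a fork. One of the first two parts of
Lemma~\ref{lem:local} applies. On an ordinary edge, the optimal time and the
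baseline change by the same amount, up to an error $A'\eta$. On the long edge,
the exit value contains one additional $\beta$. In that case all bits are
fixed and $g(w(P))=1$, so the claim again follows.

Finally, let $P$ be a fork, and put $w=w(P)$. Both tight tubes have length
$L$, and the two extensions of $P$ have the same baseline $B'$. By induction,
the exit values are
\begin{equation}\label{eq:exits}
 W_i=\beta L+B'+\beta\,g(wi)+O(N\eta)\qquad(i=0,1).
\end{equation}
Since $0\le g\le1$, they differ by at most $\beta+1/2$ when $K$ is large. The
third part of Lemma~\ref{lem:local} applies. Its weighted average of a minimum
and a maximum does not increase the largest error in its arguments. Comparing
\eqref{eq:fork} with~\eqref{eq:game} completes the induction.
\end{proof}

\begin{proof}[\underline{Proof of Theorems~\ref{thm:biased} and~\ref{thm:choice}}]
Put $a=1-\theta$, so that $0<a<1/2$. Given $\Psi$, let $C_0$ be the circuit of
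Lemma~\ref{lem:game} with $\delta=a/2$. Add a new first input bit, and define
\[
 C(0w)=w_1,\qquad C(1w)=C_0(w).
\]
In the game for $C$ we have $g(0)=a$, while $g(1)$ is the value for $C_0$.
Using~\eqref{eq:game} once more gives the following bounds.
\begin{center}
\begin{tabular}{lll}
\toprule
 & $\Psi$ true & $\Psi$ false\\
\midrule
$g(1)$ & at most $a/2$ & at least $3/4$\\
$g(0)-g(1)$ & at least $a/2$ & at most $-a/2$\\
$g(\varnothing)$ & at most $a$ & at least $\theta a+3a/4\ge5a/4$\\
\bottomrule
\end{tabular}
\end{center}
Construct $G$ from $C$. Let $P$ be the first fork, which is common to all
routes, and put $u=x(P)$ and $R=R(P)$. Let $y$ and $y'$ be the neighbors of
$u$ in $G$ on the tubes for bit one and bit zero, respectively. Choose $K$ so
large that the $O(N\eta)$ errors below are at most $a/100$.

\textbf{The threshold.} Put $\tau=B(P)+9\beta a/8$.
Proposition~\ref{prop:residual} gives
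$T_R(u)=B(P)+\beta g(\varnothing)+O(N\eta)$. Since $\beta>1$,
\begin{equation}\label{eq:costgap}
 T_R(u)\le\tau-\frac a{10}\ \text{ if $\Psi$ is true},\qquad
 T_R(u)\ge\tau+\frac a{10}\ \text{ if $\Psi$ is false}.
\end{equation}

\textbf{The better move.} Equations~\eqref{eq:neighbors}
and~\eqref{eq:exits}, together with $\kappa=p\beta$, give
\[
 T_R(y')-T_R(y)=\frac{g(0)-g(1)}p+O(N\eta).
\]
This difference is at least $a/10$ if $\Psi$ is true, and at most $-a/10$ if
$\Psi$ is false. The third neighbor of $u$ has a larger value than both $y$
and $y'$. The optimal move is therefore unique, and it is $y$ exactly when
$\Psi$ is true.

\textbf{Running time.} The circuit and the graphs $\Gamma$ and $S$ have
polynomial size, and $G$ has $O(N^2)$ vertices. The segment $P$ passes only
through the trees of the three copies of $J_0$. Thus $G$, $R$, $u$, $y$, $y'$,
and $\tau$ can all be computed in polynomial time.

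\textbf{For both walks, the truth of $\Psi$ is the answer to an instance of
$\Cost$ and to an instance of $\Best$, and one call to $\Next$ reveals it.
This proves Theorems~\ref{thm:biased} and~\ref{thm:choice}.}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Take $\gamma=a/10$. By~\eqref{eq:costgap}, an estimate with error less than
$\gamma$ decides $\Psi$. The best neighbor of $u$ beats each of the others by
at least $\gamma$, so a move within less than $\gamma$ of optimal decides
$\Psi$ too.

Let $n=|V(G)|$. The simple random walk covers $G$ in expected time at most
$2|E(G)|(n-1)\le3n^2$~\cite{AKLLR}, so $T_R(u)\le3n^2$. Relative error
$\gamma/(4n^2)$ thus gives additive error less than $\gamma$. An approximation
scheme would put quantified Boolean formulas in BPP.
\end{proof}

\section{Scope and remaining questions}\label{sec:scope}
Theorems~\ref{thm:biased}--\ref{thm:upper} show that $\Cost$ and $\Best$ are
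PSPACE-complete for both walks. The degree bound cannot be lowered unless
$\mathrm P=\PSPACE$. On a path or a cycle there are only polynomially many
connected visited sets, so linear programming finds the optimal values. The
reduction also applies when the controller picks the best of $k$ independent
uniform neighbors, for any fixed $k\ge2$, because that rule satisfies
$p>q>0$ and $p_1>p_2\ge p_3>0$.

As in the conjecture, the unvisited set is part of the input. An algorithm
that steers optimally must handle these positions, since each occurs with
positive probability. We do not determine the complexity of the optimal
expected time when only the starting vertex has been visited. In that case
every tube must be covered, and the routes no longer correspond to Hamiltonian
paths. Two other questions remain: whether the problems stay PSPACE-hard on
planar graphs, and whether approximation within some constant factor is
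PSPACE-hard.

\paragraph{Related work.}
The NP-hardness proof in~\cite{GHSS} also stretches a Hamiltonian path
instance into long paths. An estimate of the kind in Lemma~\ref{lem:coarse}
suffices for that purpose. Our reduction gives every route the same
leading-order cost and places the hard problem in the constant term. The use
of tubes to isolate shortest routes with a common computable contribution, up
to exponentially small error, follows~\cite{Aghazadeh}.

The ingredients of Section~\ref{sec:construction} have classical origins.
Exactly-one constraints go back to Schaefer~\cite{Schaefer}, and the passage
from directed to undirected Hamiltonicity appears in Karp's
paper~\cite{Karp}. The cells are a directed version of the exclusive-or
gadgets of Garey, Johnson, and Tarjan~\cite{GJT}. Papadimitriou characterized
PSPACE by games against nature~\cite{Papadimitriou}. The bits in our game form
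a Santha--Vazirani source~\cite{SV}, and Dodis, Ong, Prabhakaran, and Sahai
showed that interactive proofs can be made sound with imperfect
randomness~\cite{DOPS}. In Lemma~\ref{lem:game} the same source also carries
the prover's messages.

Bukh and Dubroff~\cite{BukhDubroff} and Tung and Ueltzen~\cite{TungUeltzen}
recently proved upper bounds on the optimal cover time of the time-biased walk
on bounded-degree graphs. Their results concern how fast a good strategy is.
Ours concern the cost of finding a best one.

\appendix
\section{Bounding the drops}\label{sec:bounded}
\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Let $\Lambda$ be the largest drop over all oriented edges of $G$. It is finite,
and it is also the largest absolute value of a drop. Put
$\Lambda'=\beta+\rho^{L-1}\Lambda$.

\textbf{Arriving at a skeleton vertex.} Consider an oriented tube. If
$d_1\le\beta$, then all its drops are at most $\beta$, because $F$ is
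increasing and fixes $\beta$. If $d_1>\beta$, then
$d_k=\beta+\rho^{k-1}(d_1-\beta)$. In both cases
\[
 d_k\le\max\{d_1,\beta\}\quad\text{for all }k,\qquad d_\ell\le\Lambda'.
\]
The second bound says that the value of a neighbor of a skeleton vertex $x$
exceeds $T_R(x)$ by at most $\Lambda'$.

\textbf{Leaving a skeleton vertex.} If $x$ has degree three, the drops leaving
it have weighted average one. Each is at least $-\Lambda'$, and each weight is
at least $p_3$. Hence each drop is at most $(1+\Lambda')/p_3$. If $x$ is a
leaf outside $R$, its drop is one. If $x\in R$ has neighbor $y$, then
\[
 T_R(x)=T_{R\setminus\{x\}}(x)\le1+T_{R\setminus\{x\}}(y)\le1+T_R(y),
\]
so its drop is at most one.

Every oriented edge lies on an oriented tube, so these bounds give
\[
 \Lambda\le\frac{1+\beta+\rho^{L-1}\Lambda}{p_3}.
\]
For large $K$ we have $\rho^{L-1}\le p_3/2$, and therefore
$\Lambda\le2(1+\beta)/p_3$.
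\end{proof}

\section{Membership in polynomial space}\label{sec:upper}
The exact values may have exponentially many bits. We compute those bits when
they are needed instead of storing them.

\begin{proof}[\underline{Proof of Theorem~\ref{thm:upper}}]
Let $n=|V(G)|$.

\textbf{A recursion of depth at most $n$.} Fix $R\ne\varnothing$ and
$u\notin R$. A \emph{policy} $\sigma$ assigns a ranking of the neighbors to
each vertex outside $R$. Every neighbor receives positive probability, so the
walk following $\sigma$ reaches $R$ almost surely. Let $t_\sigma$ be the
expected time it takes from $u$, and let $h_\sigma(v)$ be the probability that
it first enters $R$ at $v$. Then
\begin{equation}\label{eq:recursion}
 T_R(u)=\min_\sigma\Bigl(t_\sigma+\sum_{v\in R}h_\sigma(v)\,
 T_{R\setminus\{v\}}(v)\Bigr).
\end{equation}
Each expression on the right is the cost of a strategy. Ranking the neighbors
by $T_R$ attains equality, by~\eqref{eq:bellman}.

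The numbers $t_\sigma$ and $h_\sigma(v)$ solve linear systems of size at most
$n$ with rational coefficients of polynomial length. They are computable in
polynomial time, and their denominators are at most $2^e$ for some $e$
polynomial in $n$. Put $Q=(2^e)!$. Induction in~\eqref{eq:recursion} shows
that $Q^{|R|}T_R(u)$ is a nonnegative integer with $2^{\mathrm{poly}(n)}$
bits.

\textbf{Evaluating the recursion.} Consider the table of these integers for
all pairs $(R,u)$ with $u\notin R$ and $|R|=k$. It is obtained from the table
for $k-1$ by sums, products, and minima. Addition, multiplication, and
comparison use space logarithmic in the length of their operands, hence
polynomial in $n$. A minimum over policies requires only a pointer to the best
policy so far. Powers of $Q$, and the quotient of $Q$ by a denominator, are
products of $2^{\mathrm{poly}(n)}$ short integers. Balanced multiplication
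trees of polynomial depth compute them.

Each table is thus computed from the preceding one in polynomial working
space. Compose these at most $n$ computations, recomputing a bit whenever it
is requested. The space bounds add, so the total is polynomial.
Cross-multiplication now decides $\Cost$ and $\Best$, and comparing all
neighbors solves $\Next$.

\textbf{All three problems are solvable in polynomial space, which proves
Theorem~\ref{thm:upper}.}
\end{proof}

\section*{Statement on AI use}
An AI model developed the proofs and wrote this paper. The proofs have not
been machine-checked.

\end{document}
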